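\documentclass[12pt,a4paper]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{a4wide}
\usepackage{hyperref}

\newcommand{\ann}{\mathbf{l}}

\theoremstyle{plain}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Cor}[Thm]{Corollary}
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Prop}[Thm]{Proposition}

\theoremstyle{definition}
\newtheorem{defn}[Thm]{Definition}

\begin{document}

\title[Weak left coherency for graph products of monoids]
{Weak left coherency for graph products of monoids: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{Monoid, graph product, weakly left coherent, left ideal Howson,
finitely left equated}
\subjclass[2020]{20M05, 20M10, 20M30}

\begin{abstract}
Graph products of monoids interpolate between free products and restricted
direct products. Yang and Gould proved that a graph product is weakly left
coherent exactly when all of its vertex monoids are, and that the same holds
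for being left ideal Howson and for being finitely left equated. We give short
proofs of these results, for arbitrary graphs and arbitrary monoids. A graph
product is free as a right act over each vertex monoid, and we show that in the
resulting coordinates every principal left ideal is a rectangle of one of two
kinds. Each result then follows by an induction on length with two cases, as
does the corresponding result for the ascending chain condition on principal
left ideals.
\end{abstract}

\maketitle

\section{Introduction}

A monoid is \emph{weakly left coherent} if each of its finitely generated left
ideals is finitely presented as a left act. This is a finitary condition, since
it holds in every finite monoid, and our subject is its behaviour under graph
products. Given monoids $M_\alpha$ indexed by the vertices of a simple graph,
one obtains their graph product $G$ from their free product by requiring that
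monoids at adjacent vertices commute. The construction goes back to Green
\cite{Green} for groups and to da Costa \cite{daCosta} for monoids.

Gould \cite{Gould} showed that weak left coherency is the conjunction of two
conditions: being \emph{left ideal Howson}, which concerns intersections of left
ideals, and being \emph{finitely left equated}, which concerns annihilator
congruences. Free and direct products of monoids preserve the first by work of
Carson and Gould \cite{CG}, and the second by work of Dasar, Gould and Miller
\cite{DGM}. For general graphs, Fountain and Kambites \cite{FK} dealt with right
cancellative monoids in which two principal left ideals always have empty or
principal intersection. The full result is the main theorem of Yang and Gould
\cite[Theorem 8.1]{YG26}: \emph{$G$ is weakly left coherent if and only if every
$M_\alpha$ is}. Their proof, the only one we are aware of, uses Foata normal
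forms and a detailed record of the shuffles, amalgamations and deletions that
occur when two products of reduced words are reduced side by side
\cite[Sections 5--7]{YG26}.

We prove the same theorem (Theorem~\ref{thm:wlc}) by looking at one vertex at a
time. Fix a vertex $\alpha$. Each element of $G$ factorises uniquely as $tm$,
where $m\in M_\alpha$ and $t$ belongs to the set $B_\alpha$ of elements having no
reduced word that ends in a letter of $M_\alpha$. Suppose that $a=tm$ is a
\emph{shortest} generator of the left ideal $Ga$. The key fact,
Proposition~\ref{prop:key}, is that either all of $Gt$ lies in $B_\alpha$, or $t$
is a product of letters from the neighbours of $\alpha$. In the first case, right
multiplication by $m$ is an isomorphism from $Gt$ onto $Ga$. In the second, $t$
and $m$ affect different coordinates, just as in a direct product. Either way,
questions about $a$ become questions about $t$ and about the monoid $M_\alpha$.

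Several ingredients come from earlier work. The factorisation $tm$ is that of
Fountain and Kambites into final complement and final component
\cite[Proposition 1.3, Lemma 1.4]{FK}; they too argue one letter at a time, in the
presence of cancellation. Our choice of a shortest generator replaces the removal
of a left invertible prefix in \cite[Lemma 4.2]{YG23} and
\cite[Lemma 3.10]{YG26}. Proposition~\ref{prop:key} replaces the fact that, after
this removal, left multiplication disturbs only the first Foata block
\cite[Lemma 4.4]{YG23}, \cite[Lemma 3.4]{YG26}. In \cite{YG26} the prefix is
retained when annihilators are studied, and this accounts for much of the work
there. We are able to discard it because finite presentability of an act does not
depend on the finite generating set chosen. Our argument for the main theorem
quotes just two results: the normal form theorem for graph products and Gould's
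criterion above.

Section~\ref{sec:prelim} fixes notation, and Section~\ref{sec:ideals} describes
the principal left ideals of $G$. As a first application, not needed later,
Section~\ref{sec:acc} recovers the theorem of \cite{YG26} on ascending chains of
principal left ideals. Sections~\ref{sec:howson} and~\ref{sec:fle} treat the two
halves of weak left coherency separately, and Section~\ref{sec:wlc} draws the
conclusion.

\section{Preliminaries}\label{sec:prelim}

For subsets $P,Q$ of a monoid we write $PQ=\{pq:p\in P,\ q\in Q\}$. The empty set
counts as a finitely generated left ideal. Maps are written on the right.

\subsection{Graph products of monoids}

Let $\Gamma=(V,E)$ be an undirected graph without loops or multiple edges, and
let $M_\alpha$ $(\alpha\in V)$ be pairwise disjoint monoids, the \emph{vertex
monoids}. Neither $V$ nor the $M_\alpha$ need be finite.

\begin{defn}\cite{daCosta,Green}
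The \emph{graph product} of the $M_\alpha$ with respect to $\Gamma$ is the
quotient of their monoid free product by the relations $xy=yx$, for all
$x\in M_\alpha$ and $y\in M_\beta$ with $(\alpha,\beta)\in E$.
\end{defn}

Throughout, $G$ denotes this graph product. The identity map on $M_\alpha$,
together with the trivial morphisms on the other vertex monoids, induces a
morphism $\pi_\alpha:G\to M_\alpha$. We may therefore regard $M_\alpha$ as a
submonoid of $G$, and $\pi_\alpha$ as a retraction onto it.

\subsection{Reduced words}

An \emph{$\alpha$-letter} is an element of $M_\alpha\setminus\{1\}$, and $\alpha$
is its \emph{vertex}. A \emph{word} is a finite sequence
$x_1\circ\cdots\circ x_n$ of letters; it \emph{represents} the element
$x_1\cdots x_n$ of $G$. A \emph{shuffle} exchanges two consecutive letters whose
vertices are adjacent. A word is \emph{reduced} if, for each $\alpha$, between any
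two of its $\alpha$-letters there is a letter whose vertex is not adjacent to
$\alpha$. Shuffles take reduced words to reduced words.

The following is the monoid form of Green's normal form theorem; see
\cite[Theorem 1.1]{FK} and \cite[Proposition 3.8]{YG23}.

\begin{Thm}\label{thm:nf}
Each $g\in G$ is represented by some reduced word, and any two reduced words
representing $g$ are connected by a sequence of shuffles. The reduced words
representing $g$ are exactly the shortest words representing $g$.
\end{Thm}

We write $|g|$ for the common length of these words, so that
$|gh|\leq |g|+|h|$.

\section{Principal left ideals}\label{sec:ideals}

\begin{defn}
For $\alpha\in V$, let $L_\alpha$ be the submonoid of $G$ generated by the
$M_\beta$ with $(\alpha,\beta)\in E$. Let $B_\alpha$ be the set of elements of $G$
not represented by any reduced word that ends in an $\alpha$-letter.
\end{defn}

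Elements of $L_\alpha$ commute with elements of $M_\alpha$. The identity lies in
every $B_\alpha$, whereas each $g\neq 1$ lies outside some $B_\alpha$. The next
lemma contains all our manipulation of words. Part (i) is due to Fountain and
Kambites \cite[Proposition 1.3, Lemma 1.4]{FK}.

\begin{Lem}\label{lem:basis}
Let $\alpha\in V$ and $g\in G$.
\begin{enumerate}
\item[(i)] There are unique $t\in B_\alpha$ and $m\in M_\alpha$ with $g=tm$. If
$m\neq 1$, then $|g|=|t|+1$.
\item[(ii)] For $h\in L_\alpha$, we have $gh\in B_\alpha$ if and only if
$g\in B_\alpha$.
\item[(iii)] If $\beta\neq\alpha$ and $(\alpha,\beta)\notin E$, then
$g\in B_\alpha\cup B_\beta$.
\end{enumerate}
\end{Lem}

\begin{proof}
Call a word \emph{$\alpha$-final} if it has an $\alpha$-letter such that the
vertices of all later letters are adjacent to $\alpha$. This property is invariant
under shuffles, and an $\alpha$-final word can be shuffled so as to end in an
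$\alpha$-letter. By Theorem~\ref{thm:nf}, then, a reduced word represents an
element of $B_\alpha$ if and only if it is not $\alpha$-final.

(i) For an $\alpha$-letter $m$, the word $w\circ m$ is reduced if and only if $w$
is reduced and not $\alpha$-final. Hence
$G\setminus B_\alpha=B_\alpha(M_\alpha\setminus\{1\})$. This gives existence, the
formula for $|g|$, and uniqueness when $g\in B_\alpha$. Suppose now that reduced
words $w\circ m$ and $w'\circ m'$, ending in $\alpha$-letters, both represent $g$.
They are connected by shuffles, and no shuffle exchanges two $\alpha$-letters, so
$m=m'$. Deleting the last $\alpha$-letter from every word along the way shows that
$w$ and $w'$ represent the same element.

(ii) We may assume that $h\in M_\beta$, where $(\alpha,\beta)\in E$. By (i) we have
$g,gh\in uM_\beta$ for some $u\in B_\beta$. Let $w$ be a reduced word for $u$.
Each element of $uM_\beta$ is represented by a reduced word $w$ or $w\circ n$,
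where $n$ is a $\beta$-letter, and $w\circ n$ is $\alpha$-final exactly when $w$
is. So $uM_\beta$ is either contained in $B_\alpha$ or disjoint from it.

(iii) If a word is both $\alpha$-final and $\beta$-final, then one of the two
letters witnessing this comes after the other, which forces
$(\alpha,\beta)\in E$.
\end{proof}

We call $g=tm$ the \emph{$\alpha$-decomposition} of $g$; note that
$g\in B_\alpha$ if and only if $m=1$. Part (i) identifies $G$ with
$B_\alpha\times M_\alpha$, so that sets $PQ$ with $P\subseteq B_\alpha$ and
$Q\subseteq M_\alpha$ behave as rectangles:
\begin{equation}\label{eq:meet}
PQ\cap P'Q'=(P\cap P')(Q\cap Q')
\qquad (P,P'\subseteq B_\alpha,\ Q,Q'\subseteq M_\alpha).
\end{equation}
Since $G=B_\alpha M_\alpha$, part (ii) gives
\begin{equation}\label{eq:link}
Gtm=(B_\alpha t)(M_\alpha m)\quad\text{and}\quad B_\alpha t\subseteq B_\alpha
\qquad (t\in L_\alpha,\ m\in M_\alpha).
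\end{equation}

\begin{defn}
An element $a\in G$ is \emph{minimal} if $|a|\leq|b|$ whenever $Ga=Gb$.
\end{defn}

Every principal left ideal has a minimal generator.

\begin{Lem}\label{lem:min}
If $a$ is minimal and has $\alpha$-decomposition $tm$, then $t$ is minimal.
\end{Lem}

\begin{proof}
We may suppose that $m\neq1$. If $Gt=Gu$, then $Ga=Gum$, and so
$|t|+1=|a|\leq|um|\leq|u|+1$.
\end{proof}

\begin{Prop}\label{prop:key}
If $t\in B_\alpha$ is minimal, then $Gt\subseteq B_\alpha$ or $t\in L_\alpha$.
\end{Prop}

\begin{proof}
We use induction on $|t|$, for all vertices at once. If $t=1$, then
$t\in L_\alpha$. Otherwise choose $\beta$ with $t\notin B_\beta$, so that
$\beta\neq\alpha$, and let $t=un$ be the $\beta$-decomposition. Then $n\neq 1$,
$|u|<|t|$, and $u$ is minimal by Lemma~\ref{lem:min}.

Suppose that $(\alpha,\beta)\in E$. Then $n\in L_\alpha$, so $u\in B_\alpha$ by
Lemma~\ref{lem:basis}(ii). By induction, $Gu\subseteq B_\alpha$ or
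$u\in L_\alpha$. Both $B_\alpha$ and $L_\alpha$ are closed under right
multiplication by $n$, so $Gt\subseteq B_\alpha$ or $t\in L_\alpha$.

Suppose that $(\alpha,\beta)\notin E$. We show that $Gt$ is disjoint from
$B_\beta$; Lemma~\ref{lem:basis}(iii) then gives $Gt\subseteq B_\alpha$. By
induction, applied at $\beta$, we have $Gu\subseteq B_\beta$ or $u\in L_\beta$. In
the first case $Gt\subseteq B_\beta n$, which is disjoint from $B_\beta$ as
$n\neq1$. In the second, $Gt\subseteq B_\beta(M_\beta n)$ by \eqref{eq:link}, and
it suffices to check that $1\notin M_\beta n$. But if $n$ were left invertible,
then $Gt=Gnu=Gu$, contrary to the minimality of $t$.
\end{proof}

\begin{Cor}\label{cor:rect}
Let $a$ be minimal, with $\alpha$-decomposition $tm$. Then
$Ga=(Gt\cap B_\alpha)Q$, where either
\begin{enumerate}
\item[(I)] $Gt\subseteq B_\alpha$ and $Q=\{m\}$; or
\item[(II)] $t\in L_\alpha$ and $Q=M_\alpha m$.
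\end{enumerate}
In case \textup{(II)} we also have $Gt\cap B_\alpha=B_\alpha t$ and
$Ga=Gt\cap Gm$.
\end{Cor}

\begin{proof}
By Lemma~\ref{lem:min} and Proposition~\ref{prop:key}, either
$Gt\subseteq B_\alpha$, when the claim is clear, or $t\in L_\alpha$. In the latter
case \eqref{eq:link} gives
\[
Ga=(B_\alpha t)(M_\alpha m),\qquad Gt=(B_\alpha t)M_\alpha,\qquad
Gm=B_\alpha(M_\alpha m),
\]
and the claims follow from \eqref{eq:meet}, as $B_\alpha=B_\alpha\{1\}$.
\end{proof}

\section{The ascending chain condition on principal left ideals}\label{sec:acc}

A monoid has \emph{ACCPL} if every ascending chain of its principal left ideals is
eventually constant. This gives the simplest illustration of the method.

\begin{Thm}\cite[Theorem 3.13]{YG26}\label{thm:acc}
The graph product $G$ has ACCPL if and only if every vertex monoid has ACCPL.
\end{Thm}

\begin{proof}
For $a,b\in M_\alpha$, the retraction $\pi_\alpha$ shows that $Ga\subseteq Gb$ if
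and only if $M_\alpha a\subseteq M_\alpha b$. So ACCPL passes from $G$ to
$M_\alpha$.

Conversely, suppose that the vertex monoids have ACCPL. We show by induction on
$|a_1|$ that any chain $Ga_1\subseteq Ga_2\subseteq\cdots$ is eventually constant.
We may take all the $a_i$ to be minimal, and the case $a_1=1$ is clear. Otherwise
choose $\alpha$ with $a_1\notin B_\alpha$. Let $a_i=t_im_i$ be the
$\alpha$-decomposition, and write $Ga_i=P_iQ_i$ with $P_i=Gt_i\cap B_\alpha$, as in
Corollary~\ref{cor:rect}. These rectangles are non-empty, so the $P_i$ and the
$Q_i$ both form ascending chains. Since $t_i\in P_i\subseteq Gt_{i+1}$, so do the
$Gt_i$. As $|t_1|<|a_1|$, the chain of the $Gt_i$, and with it that of the $P_i$,
is eventually constant. The $Q_i$ are either all singletons or, from some point
on, all principal left ideals of $M_\alpha$. Hence their chain is also eventually
constant.
\end{proof}

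\section{Left ideal Howson}\label{sec:howson}

A monoid is \emph{left ideal Howson} if any two finitely generated left ideals
have finitely generated intersection. A finitely generated left ideal is a finite
union of principal ones, so it is enough to test this on principal left ideals.

\begin{Thm}\cite[Theorem 6.1]{YG26}\label{thm:howson}
The graph product $G$ is left ideal Howson if and only if every vertex monoid is
left ideal Howson.
\end{Thm}

\begin{proof}
For $a,b\in M_\alpha$ we have $(Ga\cap Gb)\pi_\alpha=M_\alpha a\cap M_\alpha b$.
Thus if $F$ generates $Ga\cap Gb$, then $F\pi_\alpha$ generates
$M_\alpha a\cap M_\alpha b$. This proves the forward implication (cf.\ \cite{DGM}).

Suppose that the vertex monoids are left ideal Howson. We show by induction on
$|a|$ that $Ga\cap Gb$ is finitely generated for every $b\in G$. We may take $a$
and $b$ to be minimal, and the case $a=1$ is clear. Otherwise choose $\alpha$ with
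$a\notin B_\alpha$, and write $B=B_\alpha$ and $M=M_\alpha$. Let $a=tm$ and $b=un$
be the $\alpha$-decompositions. Since $|t|<|a|$, the inductive hypothesis shows
that $Gt\cap J$ is finitely generated for every finitely generated left ideal $J$.
Write $Gb=(Gu\cap B)Q$ as in Corollary~\ref{cor:rect}, and consider the two cases
of that corollary for $a$.

\emph{Case} (I): $Gt\subseteq B$. By \eqref{eq:meet},
\[
Ga\cap Gb=(Gt\cap Gu)(\{m\}\cap Q).
\]
This is either empty or equal to $(Gt\cap Gu)m$, and so is finitely generated.

\emph{Case} (II): $t\in L_\alpha$. Here $Ga\cap Gb=Gt\cap(Gm\cap Gb)$, so it
suffices to show that $Gm\cap Gb$ is finitely generated. As $Gm=B(Mm)$, we have by
\eqref{eq:meet} that
\[
Gm\cap Gb=(Gu\cap B)(Mm\cap Q).
\]
If $Q=\{n\}$, this is either empty or equal to $Gb$. Otherwise $u\in L_\alpha$,
$Gu\cap B=Bu$ and $Q=Mn$. By hypothesis $Mm\cap Mn=MY$ for some finite
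$Y\subseteq M$, and then
\[
Gm\cap Gb=BuMY=BMuY=G(uY).\qedhere
\]
\end{proof}

The proof remains valid with `empty or principal' in place of `finitely
generated'. This gives the following result of \cite[Corollary 6.2]{YG26}, whose
right cancellative case is \cite[Theorem 2.6]{FK}.

\begin{Cor}
Any two principal left ideals of $G$ have empty or principal intersection if and
only if the same is true in every vertex monoid.
\end{Cor}

\section{Finitely left equated}\label{sec:fle}

For an element $a$ of a monoid $S$, the \emph{left annihilator} of $a$ is the left
congruence
\[
\ann_S(a)=\{(g,h)\in S\times S: ga=ha\}.
\]
The monoid $S$ is \emph{finitely left equated} if every $\ann_S(a)$ is finitely
generated as a left congruence. The next lemma allows us to work with minimal
elements. It is a special case of the standard fact that finite presentability of
an act is independent of the finite generating set (see \cite{MR}).

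\begin{Lem}\label{lem:change}
If $Sa=Sb$ and $\ann_S(b)$ is finitely generated, then so is $\ann_S(a)$.
\end{Lem}

\begin{proof}
Write $a=pb$ and $b=qa$, and let $X$ be a finite generating set for $\ann_S(b)$.
Let $\lambda$ be the left congruence generated by $(1,pq)$ and the pairs $(xq,yq)$
with $(x,y)\in X$. These pairs lie in $\ann_S(a)$, so $\lambda\subseteq\ann_S(a)$.
The relation $\{(x,y):xq\mathrel{\lambda}yq\}$ is a left congruence containing
$X$, and hence containing $\ann_S(b)$. If $ga=ha$, then $(gp,hp)\in\ann_S(b)$, and
therefore
\[
g\mathrel{\lambda}gpq\mathrel{\lambda}hpq\mathrel{\lambda}h.\qedhere
\]
\end{proof}

\begin{Thm}\cite[Theorem 7.1]{YG26}\label{thm:fle}
The graph product $G$ is finitely left equated if and only if every vertex monoid
is finitely left equated.
\end{Thm}

\begin{proof}
Let $a\in M_\alpha$ and let $X$ generate $\ann_G(a)$. The image of $X$ under
$\pi_\alpha$ generates a left congruence $\mu\subseteq\ann_{M_\alpha}(a)$ on
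$M_\alpha$. The preimage of $\mu$ under $\pi_\alpha$ is a left congruence on $G$
containing $X$, and hence containing $\ann_{M_\alpha}(a)$. Since $\pi_\alpha$
fixes $M_\alpha$ pointwise, $\mu=\ann_{M_\alpha}(a)$. This proves the forward
implication (cf.\ \cite{DGM}).

Suppose that the vertex monoids are finitely left equated. We show by induction on
$|a|$ that $\ann_G(a)$ is finitely generated. By Lemma~\ref{lem:change} we may
take $a$ to be minimal. If $a=1$, then $\ann_G(a)$ is the equality relation.
Otherwise choose $\alpha$ with $a\notin B_\alpha$, and let $a=tm$ be the
$\alpha$-decomposition. Since $|t|<|a|$, there is a finite generating set $X$ for
$\ann_G(t)$. Clearly $\ann_G(t)\subseteq\ann_G(a)$. Again we consider the two
cases of Corollary~\ref{cor:rect}.

\emph{Case} (I): $Gt\subseteq B_\alpha$. If $(gt)m=(ht)m$, then $gt=ht$ by
uniqueness of $\alpha$-decompositions. Thus $\ann_G(a)=\ann_G(t)$.

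\emph{Case} (II): $t\in L_\alpha$. Now $a=mt$, so
$\ann_{M_\alpha}(m)\subseteq\ann_G(a)$. Let $Y$ be a finite generating set for the
left congruence $\ann_{M_\alpha}(m)$ on $M_\alpha$, and let $\lambda$ be the left
congruence on $G$ generated by $X\cup Y$. Then
\[
\ann_G(t)\cup\ann_{M_\alpha}(m)\subseteq\lambda\subseteq\ann_G(a).
\]
Suppose that $ga=ha$, and let $g=up$ and $h=vq$ be the $\alpha$-decompositions.
Then
\[
(ut)(pm)=ga=ha=(vt)(qm),
\]
where $ut,vt\in B_\alpha$ by Lemma~\ref{lem:basis}(ii). Hence $ut=vt$ and $pm=qm$.
The second equality gives $p\mathrel{\lambda}q$. The first gives
$(uq)t=utq=vtq=(vq)t$, so that $uq\mathrel{\lambda}vq$. Therefore
\[
g=up\mathrel{\lambda}uq\mathrel{\lambda}vq=h,
\]
and $\ann_G(a)=\lambda$ is finitely generated.
\end{proof}

\section{Weak left coherency}\label{sec:wlc}

By \cite[Corollary 3.3]{Gould}, in its left-right dual form, a monoid is weakly
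left coherent precisely when it is left ideal Howson and finitely left equated.
Theorems~\ref{thm:howson} and~\ref{thm:fle} therefore yield the main theorem.

\begin{Thm}\cite[Theorem 8.1]{YG26}\label{thm:wlc}
Let $G$ be the graph product of any family of monoids with respect to any simple
graph. Then $G$ is weakly left coherent if and only if every vertex monoid is
weakly left coherent.
\end{Thm}

Graphs with no edges and complete graphs give the following special cases, which
were not used in the proof.

\begin{Cor}[cf.\ \cite{DGM}]
A free product, or a restricted direct product, of monoids is weakly left coherent
if and only if all of its factors are.
\end{Cor}

\end{document}
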